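\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}

\title{$\epsilon$-Strong Simulation of Fractional Brownian Motion and Related
Stochastic Differential Equations without Record-Breakers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B^H$ be a fractional Brownian motion (fBM) on $[0,1]$ with Hurst index
$H\in(0,1)$. Chen, Dong and Ni showed how to simulate a path that lies within a
prescribed distance $\epsilon$ of $B^H$ with probability one. For $H>1/2$ they
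did the same in H\"older norms and for stochastic differential equations driven
by $B^H$. We give a short proof of their theorem. We expand $B^H$ in an
elementary series with independent coefficients, and generate the coefficients
so that one exponential random variable, drawn at the start, bounds all of them.
The truncation level is then an explicit function of this variable and of
$\epsilon$. No record-breakers, change of measure or rejection steps are needed.
Tolerance-enforcement and the complexity exponents are retained, and the cost
has finite moments of all orders.
\end{abstract}

\section{Introduction}
A fractional Brownian motion (fBM) with Hurst index $H\in(0,1)$ is a continuous
centered Gaussian process $B^H$ with
\begin{equation}\label{eq:cov}
\E[B^H(s)B^H(t)]=\tfrac12\bigl(s^{2H}+t^{2H}-|t-s|^{2H}\bigr).
\end{equation}
To simulate it \emph{$\epsilon$-strongly} on $[0,1]$ is to compute, in finitely
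many steps, a path that is coupled with $B^H$ so that their distance is at most
$\epsilon$ almost surely. The difficulty is that the algorithm must bound the
infinitely many random terms that it never generates.

Chen, Dong and Ni \cite{CDN} solved this problem for fBM. When $H>1/2$ they also
solved it for the $d$-dimensional stochastic differential equation (SDE)
\begin{equation}\label{eq:sde}
dY(t)=\mu(Y(t))\,dt+\sigma(Y(t))\,d\mathbf B^H(t),\qquad Y(0)=y_0,
\end{equation}
where $\mathbf B^H$ consists of $d'$ independent fBMs and the integral is
Young's. In this paper we give a simpler proof of their result, in the following
form. We write
\[
\|u\|_\infty=\sup_t|u(t)|,\qquad
\|u\|_\alpha=\sup_{s<t}\frac{|u(t)-u(s)|}{|t-s|^\alpha}\quad(0\le\alpha<1),
\]
where $|\cdot|$ is the Euclidean norm or the associated operator norm.

\begin{theorem}\label{thm:main}
Let $H\in(0,1)$. There is a probability space supporting $B^H$, $Y$ (in case
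(b)) and the outputs of Algorithms \ref{alg:fbm} and \ref{alg:sde}, on which the
following holds almost surely, for all $\epsilon\in(0,1]$ at once.
\begin{enumerate}
\item[(a)] Let $0\le\alpha<H$ and $0<\delta<H-\alpha$. Algorithm \ref{alg:fbm}
returns a piecewise linear path $\hat B^H_\epsilon$ with
\[
\|B^H-\hat B^H_\epsilon\|_\infty\le\|B^H-\hat B^H_\epsilon\|_\alpha\le\epsilon,
\]
at cost at most $\Xi\,\epsilon^{-1/(H-\alpha-\delta)}$. In particular, taking
$\alpha=0$, uniform error $\epsilon$ costs at most
$\Xi\,\epsilon^{-1/(H-\delta)}$.
\item[(b)] Let $1/2<\alpha<H$, and let $\mu,\sigma$ satisfy Assumption
\ref{ass}. Algorithm \ref{alg:sde} returns a piecewise constant path
$\hat Y_\epsilon$ with $\|Y-\hat Y_\epsilon\|_\infty\le\epsilon$, at cost at
most $\Xi\,\epsilon^{-1/(2\alpha-1)}$.
\item[(c)] (Tolerance-enforcement.) After either algorithm has stopped, it can
be resumed with a smaller tolerance, possibly chosen from its earlier outputs.
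It then approximates the same path.
\end{enumerate}
In each case $\Xi$ is a random variable that does not depend on $\epsilon$ and
has finite moments of all orders.
\end{theorem}

Cost is the number of uniform random variables, basic arithmetic operations and
evaluations of elementary functions and of $\mu,\sigma$. One constant depending
only on $H$, the number $a_1$ in \eqref{eq:ak}, is computed beforehand.

The hypotheses and the complexity exponents are those of \cite{CDN}. The H\"older
guarantee, given there for $1/2<\alpha<H$, holds here for all $\alpha<H$. The
outputs differ in one respect, which plays no part in the statement. The path
$\hat B^H_\epsilon$ of \cite{CDN} interpolates exact values of $B^H$ on a dyadic
grid, while ours interpolates a truncated series on a slightly nonuniform grid.
We make no attempt to optimize constants.

Beyond elementary probability and Fourier series, the proof uses Bernstein's
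inequality for trigonometric polynomials. Part (b) also uses the Young--Lo\`eve
estimate and the well-posedness of \eqref{eq:sde}. These facts are stated where
they are needed. No result of \cite{CDN} is used.

Section \ref{sec:basic} explains the idea, and Section \ref{sec:exp} studies the
expansion. Sections \ref{sec:alg} and \ref{sec:sde} give the algorithms for fBM
and for SDEs and prove Theorem \ref{thm:main}. Section \ref{sec:mlmc} records a
consequence for multilevel Monte Carlo. The four lemmas are proved in the
Appendix.

\subsection{Literature review}
The study of \emph{$\epsilon$-strong simulation} goes back to work on Brownian
motion such as \cite{BPR}. Blanchet, Chen and Dong \cite{BCD} treated Brownian
SDEs by locating the last \emph{record-breaker}, that is, the last term of an
expansion to exceed a given threshold. The closest work to ours is \cite{CDN},
which applies this method to the midpoint displacements of fBM. These are
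dependent. The proof in \cite{CDN} therefore needs conditional variance
estimates, a test on infinitely many conditional means, an exponentially tilted
measure, and an analysis of nested acceptance-rejection loops. Liu, Blanchet,
Dieker and Mikosch \cite{LBDM} remark that their construction for Brownian
motion has analogues for fBM, without working out the details. We know of no
complete proof of the theorem other than that of \cite{CDN}.

Many \emph{series expansions of fBM} with independent coefficients are known.
They use wavelets \cite{MST,AT}, zeros of Bessel functions \cite{DvZ}, or
trigonometric functions \cite{Pic,Nda}. The one used here carries a stationary
process from the circle to the line. The underlying identity is a form of the
projective invariance of fBM studied by Jorgensen, Neeb and \'Olafsson
\cite{JNO}, and we claim no novelty for it. Unterberger \cite{Unt} used the same
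change of variable to expand fractional noise. The Fourier coefficients in Lemma
\ref{lem:coef} are classical. Localizing a dyadic band of frequencies by a
discrete Fourier transform is the idea of harmonic wavelets \cite{New}.

Our sampling step is the classical \emph{exponential race}. Its use in Monte
Carlo, including drawing the winner before the other competitors, is described
by Maddison \cite{Mad}. What we add is the observation that, with a suitable
expansion, it replaces the entire search for record-breakers.

For the \emph{Euler scheme}, the pathwise rate $2\alpha-1$ is known
\cite{Dav,Lej}, and \cite{CDN} made the constant explicit. We use the standard
argument that transports local errors along the exact flow; see
\cite[Chapter 10]{FV}. The error in the driving path is absorbed by a summation
by parts, as is usual for Wong--Zakai approximations.

\section{Basic idea}\label{sec:basic}
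Call a complex random variable \emph{standard} if its real and imaginary parts
are independent $N(0,1)$ variables. Divide the positive integers into levels
\[
I_j=\{2^j,\dots,2^{j+1}-1\},\qquad j\ge0.
\]
The construction has two steps.

First, we write $B^H$ as a series in independent standard variables
$W_1,W_2,\dots$. The contribution of level $j$ is bounded, deterministically, by
a constant times $(j+1)2^{-jH}\max_{k\in I_j}|W_k|$. Thus the truncation error is
known as soon as we know a number $R$ such that
\begin{equation}\label{eq:env}
|W_k|\le R\sqrt{j+1}\qquad\text{for all } j\ge0,\ k\in I_j.
\end{equation}

Second, we generate such an $R$ \emph{before} the $W_k$. Write $|W_k|$ as a
decreasing function of an exponential variable $E_k$. Then \eqref{eq:env}
follows from a lower bound on $T=\min_k k(k+1)E_k$. Since $\sum_k1/(k(k+1))=1$,
the variable $T$ is itself exponential with mean one. By lack of memory, the
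$E_k$ are independent shifted exponentials once the value and the location of
the minimum are given. So we draw the minimum first, and afterwards draw only as
many coefficients as we need.

\section{Fourier expansion of fBM}\label{sec:exp}
Define positive numbers $a_1,a_2,\dots$ by
\begin{equation}\label{eq:ak}
a_1^2=\frac{H\,\Gamma(H+1/2)}{\sqrt\pi\,\Gamma(H+2)},\qquad
a_{k+1}^2=\frac{k-H}{k+1+H}\,a_k^2 .
\end{equation}

\begin{lemma}\label{lem:coef}
The sequence $a_k$ is decreasing, $a_k\le2k^{-H-1/2}$, and
\[
2\sum_{k\ge1}a_k^2(1-\cos k\phi)=\psi(\phi):=|\sin(\phi/2)|^{2H}.
\]
\end{lemma}

Let $W_1,W_2,\dots$ be independent and standard. For $j\ge0$ and $M=2^j$, put
\begin{equation}\label{eq:block}
Z_k=M^{-1/2}\sum_{l\in I_j}W_l\,e^{-2\pi ikl/M}\quad(k\in I_j),\qquad
X_j(\phi)=\re\sum_{k\in I_j}a_kZ_ke^{ik\phi}.
\end{equation}
To pass from the circle to the line, let $w(t)=(1+t^2)^H$ and
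$\theta(t)=2\arctan t$. For a $2\pi$-periodic function $u$, define
\[
\cP u(t)=w(t)\bigl[u(\theta(t))-u(\pi)\bigr]-\bigl[u(0)-u(\pi)\bigr],
\qquad 0\le t\le1.
\]
Note that $\cP u(0)=0$. The expansion and its partial sums are
\begin{equation}\label{eq:series}
B^H=\sum_{j\ge0}\cP X_j,\qquad B^H_n=\sum_{j<n}\cP X_j .
\end{equation}

\subsection{Validity of the expansion}
\begin{theorem}\label{thm:valid}
The series \eqref{eq:series} converges in $L^2$ for each $t$. Its sum is a
centered Gaussian process with covariance \eqref{eq:cov}.
\end{theorem}

\begin{proof}
On each level the map from $W$ to $Z$ is unitary, so the $Z_k$ are independent
and standard. By Lemma \ref{lem:coef}, $X(\phi)=\sum_jX_j(\phi)$ converges in
$L^2$ to a centered Gaussian process with
\[
\E\bigl[(X(\phi)-X(\phi'))^2\bigr]
=\sum_ka_k^2\,|e^{ik\phi}-e^{ik\phi'}|^2=\psi(\phi-\phi').
\]
Since $\cos(\theta(t)/2)=(1+t^2)^{-1/2}$ and
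$\sin(\theta(t)/2)=t(1+t^2)^{-1/2}$, we have
\[
\psi(\theta(t)-\pi)=\frac1{w(t)},\qquad
\psi(\theta(t)-\theta(s))=\frac{|t-s|^{2H}}{w(s)w(t)}.
\]
By polarization, $S(t)=w(t)[X(\theta(t))-X(\pi)]$ therefore satisfies
\[
\E[S(s)S(t)]=\tfrac12\bigl(w(s)+w(t)-|t-s|^{2H}\bigr).
\]
Hence $\E[(S(t)-S(s))^2]=|t-s|^{2H}$. The sum of the series is $S(t)-S(0)$, and
\eqref{eq:cov} follows.
\end{proof}

\subsection{Convergence analysis in uniform norm and $\alpha$-H\"older norm}
This subsection is deterministic. The next lemma is the reason for using the
$W_k$, rather than the $Z_k$, as the basic variables.

\begin{lemma}\label{lem:block}
If \eqref{eq:env} holds, then
$\sup_\phi|X_j(\phi)|\le m_j:=2R(j+1)^{3/2}2^{-jH}$ for all $j\ge0$.
\end{lemma}

For $n\ge1$ let $\Delta_n=2^{-n}$ and
\[
t^n_r=\tan(\pi r\Delta_n/4),\qquad r=0,\dots,2^n.
\]
These points partition $[0,1]$. As $1\le\tan'\le2$ on $[0,\pi/4]$, the gaps lie
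between $\Delta_n/2$ and $2\Delta_n$. Let $\hat B^H_n$ be the piecewise linear
interpolation of $B^H_n$ at these points.

\begin{theorem}\label{thm:rate}
Assume \eqref{eq:env}. Let $0\le\alpha<\beta<H$ and
\begin{equation}\label{eq:C}
C=16R\,(1-2^{\beta-H})^{-3}.
\end{equation}
Then \eqref{eq:series} converges uniformly, and for all $n\ge1$,
\begin{gather}
\|B^H\|_\beta\le C,\qquad\|B^H_n\|_\beta\le C,\qquad
\|B^H-B^H_n\|_\infty\le C\Delta_n^\beta,\label{eq:trunc}\\
\|B^H-\hat B^H_n\|_\infty\le\|B^H-\hat B^H_n\|_\alpha
\le6C\Delta_n^{\beta-\alpha}.\label{eq:interp}
\end{gather}
\end{theorem}

\begin{proof}
Bernstein's inequality \cite[Chapter X]{Zyg} states that
$\sup|u'|\le D\sup|u|$ for a trigonometric polynomial $u$ of degree at most $D$.
Thus $|X_j'|\le(2^{j+1}-1)m_j$. On $[0,1]$ we have $1\le w\le2$ and
$0\le w',\theta'\le2$. It follows that $\|\cP X_j\|_\infty\le4m_j$ and
$\|(\cP X_j)'\|_\infty\le8\cdot2^jm_j$, and so
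\[
|\cP X_j(t)-\cP X_j(s)|\le8m_j\min\{1,2^j|t-s|\}
\le8m_j2^{j\beta}|t-s|^\beta .
\]
Since $(j+1)^{3/2}\le\binom{j+2}2$,
\[
\sum_{j\ge0}8m_j2^{j\beta}\le16R\sum_{j\ge0}\binom{j+2}{2}2^{j(\beta-H)}=C.
\]
Summing the bounds on $\cP X_j$ now gives uniform convergence and
\eqref{eq:trunc}.

Let $e=B^H-\hat B^H_n$. The value $\hat B^H_n(t)$ is a convex combination of
values of $B^H_n$ at two points within $2\Delta_n$ of $t$. By \eqref{eq:trunc},
$\|e\|_\infty\le3C\Delta_n^\beta$, and the slopes of $\hat B^H_n$ are at most
$C(\Delta_n/2)^{\beta-1}\le2C\Delta_n^{\beta-1}$ in absolute value. Therefore
\[
|e(t)-e(s)|\le
\begin{cases}
C|t-s|^\beta+2C\Delta_n^{\beta-1}|t-s|,&|t-s|\le\Delta_n,\\
6C\Delta_n^\beta,&|t-s|>\Delta_n.
\end{cases}
\]
In both cases this is at most $6C\Delta_n^{\beta-\alpha}|t-s|^\alpha$. Finally,
$\|e\|_\infty\le\|e\|_\alpha$ because $e(0)=0$.
\end{proof}

\section{Simulation algorithm}\label{sec:alg}
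Let $p_k=1/(k(k+1))$. The probability space carries the following independent
variables:
\begin{itemize}
\item $T,E_1',E_2',\dots$, exponential with mean one;
\item $V_1,V_2,\dots$, uniform on $[0,1]$;
\item $K$, with $\PP(K=k)=p_k$; for instance $K=\lfloor1/U\rfloor$ with $U$
uniform.
\end{itemize}
Set
\begin{gather}
E_k=p_kT+E_k'\,1\{k\ne K\},\qquad
W_k=\sqrt{-2\log(1-e^{-E_k})}\;e^{2\pi iV_k},\label{eq:W}\\
R=\sqrt{3+2\log(1+1/T)}.\label{eq:R}
\end{gather}

\begin{lemma}\label{lem:race}
The $W_k$ in \eqref{eq:W} are independent and standard. They satisfy
\eqref{eq:env} almost surely, with $R$ given by \eqref{eq:R}. Moreover,
$\E[e^{R^2/4}]<\infty$.
\end{lemma}

\begin{algorithm}[ht]
\caption{$\epsilon$-Strong simulation of fBM}\label{alg:fbm}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $H,\alpha,\delta,\epsilon$. Set $\beta=H-\delta/2$.
\STATE Draw $T$ and $K$. Compute $C$ from \eqref{eq:R} and \eqref{eq:C}.
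\STATE Let $n$ be the least positive integer with
$6C\Delta_n^{\beta-\alpha}\le\epsilon$.
\STATE For $k<2^n$, draw $E_k',V_k$ and compute $W_k$ from \eqref{eq:W}.
\STATE Compute $B^H_n(t^n_r)$, $0\le r\le2^n$, from \eqref{eq:block} and
\eqref{eq:series}.
\STATE \textbf{Output:} $\hat B^H_\epsilon=\hat B^H_n$.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of algorithm}\label{sec:correct}
Define $B^H$ by \eqref{eq:series}, using all the variables \eqref{eq:W}. By Lemma
\ref{lem:race} and Theorem \ref{thm:rate}, the series converges uniformly almost
surely, so $B^H$ is continuous. By Theorem \ref{thm:valid} it is an fBM.

On the single event \eqref{eq:env}, the bound \eqref{eq:interp} holds for every
$n$. In particular it holds for the random $n$ of line 3, which gives the error
bound in Theorem \ref{thm:main}(a).

To resume with a smaller tolerance, keep all the variables already drawn and
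return to line 3, drawing $E_k',V_k$ only for the new indices. These are
independent of everything used so far. Since $B^H$ does not depend on
$\epsilon$, this proves Theorem \ref{thm:main}(c) for fBM.

\subsection{Computational complexity analysis}\label{sec:cost}
Generating $a_k$ and $W_k$ for $k<2^n$ takes $O(2^n)$ operations. The $Z_k$ come
from one fast Fourier transform per level. One more transform, of length
$2^{n+2}$, evaluates $\sum_{j<n}X_j$ at all multiples of $2\pi/2^{n+2}$. These
include $0$, $\pi$ and every $\theta(t^n_r)$. The total cost is thus $O(n2^n)$,
with a deterministic constant.

By line 3, $2^n\le2(6C/\epsilon)^{1/(\beta-\alpha)}$. Since
$\beta-\alpha>H-\alpha-\delta$, the factor $n$ can be absorbed in the exponent,
and the cost is at most a constant times $(C/\epsilon)^{1/(H-\alpha-\delta)}$. By
Lemma \ref{lem:race}, $C$ has all moments. This completes the proof of Theorem
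\ref{thm:main}(a).

\section{$\epsilon$-Strong simulation of SDEs driven by fBM}\label{sec:sde}
Let $H>1/2$. With $f=(\mu,\sigma)$ and $x(t)=(t,\mathbf B^H(t))$, equation
\eqref{eq:sde} becomes
\begin{equation}\label{eq:ode}
dy=f(y)\,dx,\qquad y(0)=y_0.
\end{equation}

\begin{assumption}\label{ass}
The map $f:\R^d\to\R^{d\times(d'+1)}$ is $C^2$, and we are given $F\ge1$ that
bounds $f$, $Df$ and $D^2f$ everywhere, in their norms as linear, bilinear and
trilinear maps.
\end{assumption}

This is the assumption of \cite{CDN}, whose entrywise bounds give $F$ after
multiplication by a dimensional factor. For $\beta\in(1/2,1)$ and $C\ge1$, define
\begin{equation}\label{eq:G}
\kappa=(1-2^{1-2\beta})^{-1},\qquad L=FC,\qquad
q=\lceil(4\kappa L)^{1/\beta}\rceil,\qquad G(C)=11\kappa q2^qL^2 .
\end{equation}
The algorithm runs the Euler scheme with the truncated series as its driver.

\begin{algorithm}[ht]
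\caption{$\epsilon$-Strong simulation of the SDE}\label{alg:sde}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $H,\alpha,f,F,y_0,\epsilon$. Set $\beta=(\alpha+H)/2$.
\STATE Run line 2 of Algorithm \ref{alg:fbm} independently for the $d'$
components, obtaining $C_1,\dots,C_{d'}$. Set $\bar C=1+\sum_lC_l$.
\STATE Let $n$ be the least positive integer with
$G(\bar C)(2\Delta_n)^{2\beta-1}\le\epsilon$.
\STATE Run lines 4--5 of Algorithm \ref{alg:fbm} for each component, obtaining
$\hat x(t)=(t,\mathbf B^H_n(t))$ at the points $t^n_r$.
\STATE \textbf{Output:} $\hat Y_\epsilon$, the Euler path \eqref{eq:euler} driven
by $\hat x$ on these points.
\end{algorithmic}
\end{algorithm}

\subsection{Rate of convergence of the Euler scheme}
Fix $\beta\in(1/2,1)$, $C\ge1$ and a deterministic path $x$ with
$\|x\|_\beta\le C$. We use two standard facts. The first is the Young--Lo\`eve
estimate \cite[Chapter 6]{FV}: for a matrix-valued path $A$ that is
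$\beta$-H\"older on $[s,t]$, with $\|A\|_\beta$ taken over that interval,
\begin{equation}\label{eq:young}
\Bigl|\int_s^tA\,dx-A(s)(x(t)-x(s))\Bigr|
\le\kappa C\|A\|_\beta(t-s)^{2\beta}.
\end{equation}
The second is that, under Assumption \ref{ass}, the equation $dy=f(y)\,dx$ has a
unique $\beta$-H\"older solution from any initial time and point \cite{Lyo,Lej}.
Let $\Phi_{s,t}(v)$ be the value at time $t$ of the solution with $y(s)=v$.

\begin{lemma}\label{lem:flow}
Every solution satisfies $\|y\|_\beta\le2qL$. For $0\le s\le t\le1$ and
$v,v'\in\R^d$,
\begin{align}
|\Phi_{s,t}(v)-v-f(v)(x(t)-x(s))|&\le2\kappa qL^2(t-s)^{2\beta},
\label{eq:local}\\
|\Phi_{s,t}(v)-\Phi_{s,t}(v')|&\le2^q|v-v'|.\label{eq:lip}
\end{align}
\end{lemma}

Take a partition $0=t_0<\dots<t_N=1$, $N\ge2$, whose gaps are at most $h=2/N$.
The Euler path driven by $\hat x$ is given by $\hat y_0=y_0$ and
\begin{equation}\label{eq:euler}
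\hat y_{r+1}=\hat y_r+f(\hat y_r)\bigl(\hat x(t_{r+1})-\hat x(t_r)\bigr),
\qquad\hat y(t)=\hat y_r\ \text{ on }[t_r,t_{r+1}),\qquad\hat y(1)=\hat y_N.
\end{equation}

\begin{theorem}\label{thm:euler}
Suppose that $\hat x(0)=x(0)$, $\|\hat x\|_\beta\le C$ and
$\|x-\hat x\|_\infty\le Ch^\beta$. Then the solution $y$ of \eqref{eq:ode}
satisfies
\[
\|y-\hat y\|_\infty\le G(C)\,h^{2\beta-1}.
\]
\end{theorem}

\begin{proof}
Put $\rho=Lh^\beta$, $x_r=x(t_r)$, $e_r=x_r-\hat x(t_r)$ and
\[
u_r=\hat y_r+f(\hat y_r)e_r .
\]
Then $u_0=y_0$, $|u_r-\hat y_r|\le\rho$ and $|\hat y_{r+1}-\hat y_r|\le\rho$. From
\eqref{eq:euler},
\[
u_{r+1}-u_r-f(u_r)(x_{r+1}-x_r)
=\bigl(f(\hat y_r)-f(u_r)\bigr)(x_{r+1}-x_r)
+\bigl(f(\hat y_{r+1})-f(\hat y_r)\bigr)e_{r+1}.
\]
Each term on the right has norm at most $F\rho\,Ch^\beta=\rho^2$. Together with
\eqref{eq:local}, this gives
\[
|u_{r+1}-\Phi_{t_r,t_{r+1}}(u_r)|\le(2+2\kappa q)\rho^2\le4\kappa q\rho^2 .
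\]
By the flow property,
\[
u_m-y(t_m)=\sum_{r<m}\Bigl[\Phi_{t_{r+1},t_m}(u_{r+1})
-\Phi_{t_{r+1},t_m}\bigl(\Phi_{t_r,t_{r+1}}(u_r)\bigr)\Bigr].
\]
So \eqref{eq:lip} yields
$|u_m-y(t_m)|\le N2^q\cdot4\kappa q\rho^2=8\kappa q2^qL^2h^{2\beta-1}$.
Replacing $u_m$ by $\hat y_m$, and $t_m$ by any $t\in[t_m,t_{m+1})$, adds at most
$\rho+2q\rho\le3qLh^{2\beta-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b), and of (c) for SDEs]
Construct the components of $\mathbf B^H$ independently as in Section
\ref{sec:alg}. By \eqref{eq:trunc}, the paths $x=(t,\mathbf B^H)$ and
$\hat x=(t,\mathbf B^H_n)$ satisfy the hypotheses of Theorem \ref{thm:euler} for
every $n\ge1$, with constant $\bar C$, partition $t^n_r$ and $h=2\Delta_n$. Line 3
of Algorithm \ref{alg:sde} thus ensures $\|Y-\hat Y_\epsilon\|_\infty\le\epsilon$.
The algorithm is resumed as in Section \ref{sec:correct}.

The cost is $O(n2^n)$, where $2^n\le4(G(\bar C)/\epsilon)^{1/(2\beta-1)}$. As
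$\beta>\alpha$, this is at most a constant times
$(G(\bar C)/\epsilon)^{1/(2\alpha-1)}$. By \eqref{eq:G},
$\log G(\bar C)=O(\bar C^{1/\beta})$, and $1/\beta<2$. By Lemma \ref{lem:race},
$\E[e^{c\bar C^2}]<\infty$ for some $c>0$. Hence $G(\bar C)$ has all moments.
\end{proof}

\begin{remark}
Taking $\hat x=x$ and a dyadic partition in Theorem \ref{thm:euler} gives the
Euler estimate of \cite{CDN}, with a different explicit constant.
\end{remark}

\section{Application to multilevel Monte Carlo}\label{sec:mlmc}
The moment bounds are what the multilevel method \cite{Gil} requires. Let $Q$ be
a functional of $B^H$ or of $Y$ that is Lipschitz for the uniform norm. Let $Q_n$
be its value on the level-$n$ approximation, assumed computable in $O(n2^n)$
operations, and put $Q_0=0$. Theorems \ref{thm:rate} and \ref{thm:euler} give
$\E[(Q-Q_n)^2]=O(2^{-2\gamma n})$, with $\gamma=\beta$ for fBM and
$\gamma=2\beta-1$ for the SDE.

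We can take $\gamma>1/2$ when $H>1/2$ and $H>3/4$, respectively. Fix
$\lambda\in(1,2\gamma)$. For
$1\le n\le n^*=\lceil\gamma^{-1}\log_2(1/\epsilon)\rceil$, average
$\lceil\epsilon^{-2}2^{-\lambda n}\rceil$ copies of $Q_n-Q_{n-1}$, all copies
being independent, and add the averages. This estimator of $\E[Q]$ has bias
$O(\epsilon)$ and variance
$O(\epsilon^2\sum_n2^{(\lambda-2\gamma)n})=O(\epsilon^2)$. Its cost is
$O(\epsilon^{-2}\sum_nn2^{(1-\lambda)n}+n^*2^{n^*})=O(\epsilon^{-2})$.

\appendix
\section{Proofs of the lemmas in Section \ref{sec:exp}}
\subsection{Proof of Lemma \ref{lem:coef}}
Let $c_k=\frac1{2\pi}\int_0^{2\pi}\psi(\phi)\cos k\phi\,d\phi$. The beta integral
gives $c_0=\Gamma(H+1/2)/(\sqrt\pi\,\Gamma(H+1))$, and $c_0\le1$ since
$\psi\le1$. The function $\sin^{2H+1}(\phi/2)\cos((k+\frac12)\phi)$ vanishes at
$0$ and $2\pi$. Its derivative is
\[
\tfrac12\psi(\phi)\Bigl[(H+\tfrac12)\bigl(\cos k\phi+\cos(k+1)\phi\bigr)
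-(k+\tfrac12)\bigl(\cos k\phi-\cos(k+1)\phi\bigr)\Bigr].
\]
Integrating over $[0,2\pi]$ gives $(k+1+H)c_{k+1}=(k-H)c_k$ for $k\ge0$. Hence
$c_k=-a_k^2$ for $k\ge1$, and $a_1^2=Hc_0/(1+H)\le1/2$. By Bernoulli's
inequality,
\[
\frac{a_{k+1}^2}{a_k^2}=1-\frac{2H+1}{k+1+H}
\le\Bigl(\frac{k+H}{k+1+H}\Bigr)^{2H+1}.
\]
So $a_k$ decreases, and
$a_k^2\le\frac12\bigl(\frac{1+H}{k+H}\bigr)^{2H+1}\le4k^{-2H-1}$. The Fourier
series of the continuous even function $\psi$ thus converges absolutely, and
$\psi(\phi)=c_0-2\sum_ka_k^2\cos k\phi$. Subtracting the same identity at
$\phi=0$ finishes the proof.\qed

\subsection{Proof of Lemma \ref{lem:block}}
Let $M=2^j$ and $D(\phi)=\sum_{k\in I_j}a_ke^{ik\phi}$. By \eqref{eq:block},
\[
X_j(\phi)=M^{-1/2}\re\sum_{l\in I_j}W_l\,D(\phi-2\pi l/M).
\]
If $\eta$ is at distance $s$ from $2\pi\mathbb Z$, every partial sum of
$\sum_{k\in I_j}e^{ik\eta}$ has modulus at most
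$\min\{M,1/\sin(s/2)\}\le\min\{M,\pi/s\}$. As $a_k$ is positive and decreasing,
Abel summation gives $|D(\eta)|\le a_M\min\{M,\pi/s\}$.

The $M$ points $\phi-2\pi l/M$ are equally spaced on the circle. List their
distances from $2\pi\mathbb Z$ as $s_0\le\dots\le s_{M-1}$. An arc of length
$2s_r$ contains $r+1$ of the points, so $s_r\ge\pi r/M$. Therefore
\[
\sum_{l\in I_j}|D(\phi-2\pi l/M)|
\le a_MM\Bigl(1+\sum_{r=1}^{M-1}\frac1r\Bigr)\le a_MM(j+1).
\]
Now use \eqref{eq:env} and $a_MM^{1/2}\le2M^{-H}$.\qed

\section{Proof of the lemma in Section \ref{sec:alg}}
We prove Lemma \ref{lem:race}. Take $x_k\ge0$, with only finitely many nonzero,
and let $g(t)=\exp(-\sum_k\max\{x_k,p_kt\})$. Condition on $K=m$ and $T=t$, and
write the density of $T$ as $e^{-t}=\prod_ke^{-p_kt}$. This gives
\begin{align*}
\PP(E_k>x_k\text{ for all }k)
&=\sum_mp_m\int_0^\infty1\{p_mt>x_m\}\,e^{-t}
\prod_{k\ne m}e^{-(x_k-p_kt)^+}\,dt\\
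&=\int_0^\infty g(t)\sum_mp_m1\{p_mt>x_m\}\,dt
=-\int_0^\infty g'(t)\,dt=e^{-\sum_kx_k}.
\end{align*}
So the $E_k$ are independent exponentials with mean one, and the $1-e^{-E_k}$ are
independent uniforms. Formula \eqref{eq:W} is then the Box--Muller transform, and
the $W_k$ are independent and standard.

Next, $(1-e^{-x})^{-1}\le1+1/x$ for $x>0$, and $E_k\ge p_kT\ge4^{-j-1}T$ for
$k\in I_j$. Hence
\[
|W_k|^2\le2\log(1+4^{j+1}/T)\le2(j+1)\log4+2\log(1+1/T)\le(j+1)R^2 .
\]
Finally, $\E[e^{R^2/4}]=e^{3/4}\,\E[(1+1/T)^{1/2}]<\infty$.\qed

\section{Proof of the lemma in Section \ref{sec:sde}}
We prove Lemma \ref{lem:flow}. First let $t-s\le1/q$, so that
$\kappa L(t-s)^\beta\le1/4$, and take all norms over $[s,t]$. Applying
\eqref{eq:young} on subintervals gives
\begin{equation}\label{eq:short}
\Bigl\|\int_s^{\cdot}A\,dx\Bigr\|_\beta
\le C\|A\|_\infty+\frac{\|A\|_\beta}{4F}.
\end{equation}
For a solution $y$, the choice $A=f(y)$ gives
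$\|y\|_\beta\le L+\frac14\|y\|_\beta$. Thus $\|y\|_\beta\le2L$.

For two solutions $y,\tilde y$, let $z=y-\tilde y$ and
\[
A=f(y)-f(\tilde y)=\int_0^1Df\bigl(\lambda y+(1-\lambda)\tilde y\bigr)\,z\,
d\lambda .
\]
Then $\|A\|_\infty\le F\|z\|_\infty$ and
$\|A\|_\beta\le F\|z\|_\beta+2FL\|z\|_\infty$. So \eqref{eq:short} gives
$\|z\|_\beta\le\frac32L\|z\|_\infty+\frac14\|z\|_\beta$, that is,
$\|z\|_\beta\le2L\|z\|_\infty$. It follows that
\[
\|z\|_\infty\le|z(s)|+2L(t-s)^\beta\|z\|_\infty\le|z(s)|+\tfrac12\|z\|_\infty,
\]
whence $|z(t)|\le2|z(s)|$.

Now split an arbitrary interval $[s,t]\subseteq[0,1]$ into $q$ equal pieces. The
two bounds just proved give $|y(t)-y(s)|\le2qL(t-s)^\beta$ and \eqref{eq:lip}.
Finally, \eqref{eq:local} is \eqref{eq:young} with $A=f(y)$, for which
$\|A\|_\beta\le2qFL$.\qed

\begin{thebibliography}{99}\small
\bibitem{AT} A.~Ayache and M.~S. Taqqu. Rate optimality of wavelet series
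approximations of fractional Brownian motion. \emph{J. Fourier Anal. Appl.}
9:451--471, 2003.
\bibitem{BPR} A.~Beskos, S.~Peluchetti and G.~Roberts. $\varepsilon$-Strong
simulation of the Brownian path. \emph{Bernoulli} 18:1223--1248, 2012.
\bibitem{BCD} J.~Blanchet, X.~Chen and J.~Dong. $\varepsilon$-Strong simulation
for multidimensional stochastic differential equations via rough path analysis.
\emph{Ann. Appl. Probab.} 27:275--336, 2017.
\bibitem{CDN} Y.~Chen, J.~Dong and H.~Ni. $\epsilon$-Strong simulation of
fractional Brownian motion and related stochastic differential equations.
\emph{Math. Oper. Res.} 46:559--594, 2021. Comparisons refer to
arXiv:1902.07824.
\bibitem{Dav} A.~M. Davie. Differential equations driven by rough paths: an
approach via discrete approximation. \emph{Appl. Math. Res. Express}, 2008.
\bibitem{DvZ} K.~Dzhaparidze and H.~van Zanten. A series expansion of fractional
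Brownian motion. \emph{Probab. Theory Related Fields} 130:39--55, 2004.
\bibitem{FV} P.~K. Friz and N.~B. Victoir. \emph{Multidimensional Stochastic
Processes as Rough Paths}. Cambridge University Press, 2010.
\bibitem{Gil} M.~B. Giles. Multilevel Monte Carlo path simulation.
\emph{Oper. Res.} 56:607--617, 2008.
\bibitem{JNO} P.~Jorgensen, K.-H. Neeb and G.~\'Olafsson. Reflection negative
kernels and fractional Brownian motion. arXiv:1805.02593.
\bibitem{Lej} A.~Lejay. Controlled differential equations as Young integrals: a
simple approach. \emph{J. Differential Equations} 249:1777--1798, 2010.
\bibitem{LBDM} Z.~Liu, J.~H. Blanchet, A.~B. Dieker and T.~Mikosch. On optimal
exact simulation of max-stable and related random fields. arXiv:1609.06001.
\bibitem{Lyo} T.~Lyons. Differential equations driven by rough signals (I): an
extension of an inequality of L.~C. Young. \emph{Math. Res. Lett.} 1:451--464,
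1994.
\bibitem{Mad} C.~J. Maddison. A Poisson process model for Monte Carlo.
arXiv:1602.05986.
\bibitem{MST} Y.~Meyer, F.~Sellan and M.~S. Taqqu. Wavelets, generalized white
noise and fractional integration: the synthesis of fractional Brownian motion.
\emph{J. Fourier Anal. Appl.} 5:465--494, 1999.
\bibitem{Nda} M.~Ndaoud. Harmonic analysis meets stationarity: a general
framework for series expansions of special Gaussian processes.
arXiv:1810.11850.
\bibitem{New} D.~E. Newland. Harmonic wavelet analysis. \emph{Proc. R. Soc.
Lond. A} 443:203--225, 1993.
\bibitem{Pic} J.~Picard. Representation formulae for the fractional Brownian
motion. arXiv:0912.3168.
\bibitem{Unt} J.~Unterberger. Stochastic calculus for fractional Brownian motion
with Hurst exponent $H>1/4$: a rough path method by analytic extension.
arXiv:math/0703697.
\bibitem{Zyg} A.~Zygmund. \emph{Trigonometric Series}. Third edition, Cambridge
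University Press, 2002.
\end{thebibliography}

\end{document}
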